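\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{cor}[thm]{COROLLARY}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\title{Nonzero digits of algebraic numbers in bases\\ which are neither Pisot nor Salem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the base is a Pisot or Salem number, then an algebraic number with an
infinite expansion has at least \(N^c\) nonzero digits among the first \(N\).
We study the problem of extending this to other algebraic bases, and we solve
it up to the choice of a conjugate. For every real algebraic \(\beta>1\) there
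is a place of \(\Q(\beta)\), independent of the digit sequence, at which a
power lower bound holds for infinitely many \(N\). It follows that such a bound
holds for a set of bases which is dense in \((1,\infty)\), and for at least
half of the quadratic integers whose two conjugates exceed \(1\). In these
bases \(\sum_m\beta^{-w(m)}\) is transcendental whenever \(w(m)\) grows faster
than every polynomial.

The proof does not identify the place. By a second argument, which uses
reduction modulo a prime, we obtain the transcendence statement for well
separated exponents in explicit bases such as \(\sqrt3\) and \(\sqrt[3]{2}\).
\end{abstract}

\section{Introduction}
We write \(\N=\{0,1,2,\ldots\}\), and \(\#A\) for the cardinality of a finite
set \(A\). The symbols \(\lfloor x\rfloor\) and \(\lceil x\rceil\) stand for the
floor and the ceiling of \(x\). The constants implied by \(O\), \(\ll\), \(\gg\),
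and the positive constants \(C_1,C_2,\ldots\), may depend on the base and on the
power series under discussion. They never depend on running variables such as
\(N,R,m,n\).

Let \((w(m))_{m\geq0}\) be a strictly increasing sequence of positive integers
with
\begin{align}
\lim_{m\to\infty}\frac{\log w(m)}{\log m}=\infty.
\label{eq:growth}
\end{align}
A theorem of Erd\H{o}s and Straus (see \cite{Er}) says that
\(\sum_m\beta^{-w(m)}\) is transcendental for every integer \(\beta\geq2\). Its
quantitative form, due to Erd\H{o}s \cite{Er} and to Bailey, Borwein, Crandall
and Pomerance \cite{BBCP}, is a power lower bound for the number of nonzero
digits of an algebraic irrational number. Kaneko \cite{K15,K16} extended both
statements to Pisot and Salem bases. These are the real algebraic integers
\(\beta>1\) whose other conjugates lie in the closed unit disc.

Expansions of algebraic numbers in an arbitrary algebraic base were studied by
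Adamczewski and Bugeaud \cite{AB} and by Bugeaud \cite{Bu}. Bugeaud asked
whether rapid growth of \(w(m)\) forces transcendence in every algebraic base.
By a theorem of Corvaja and Zannier \cite{CZ}, the condition
\(\liminf w(m+1)/w(m)>1\) is sufficient. On the other hand, the results which
only require growth of the type (\ref{eq:growth}), including the recent ones
\cite{KOS,KST}, assume that the base is a Pisot or Salem number. This leaves the
following problem.

\medskip
\noindent\textbf{Problem.} \emph{Let \(\beta>1\) be an algebraic number which is
neither Pisot nor Salem. Does every algebraic number with an infinite
\(\beta\)-expansion satisfy a power lower bound for the number of its nonzero
digits? Does \textup{(\ref{eq:growth})} imply that \(\sum_m\beta^{-w(m)}\) is
transcendental?}

\medskip
We know of no such \(\beta\) for which either question has been answered in the
literature. We show that both answers are positive, the first one for infinitely
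many lengths, at one at least of the places of \(\Q(\beta)\) where the series
converge. If \(\beta\) is an algebraic integer, this amounts to replacing
\(\beta\) by a suitable conjugate. One place serves for all digit sequences at
once. In particular, we obtain a dense set of bases for which both answers are
positive.

This falls short of a solution for each individual base, because we cannot say
which place is the right one. For example, we prove that the series
\(\sum_m(2/3)^{w(m)}\) with (\ref{eq:growth}) are all transcendental in \(\R\)
or all transcendental in \(\Q_2\), but we prove neither alternative separately.
The individual bases which we can treat are certain roots of Pisot and Salem
numbers, and there we need a separation condition on the exponents.

Section 2 recalls the known results and fixes the notation for places. The main
results are stated in Section 3. They rest on two criteria, which we formulate
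in Section 4. The main results are deduced in Section 5, and the criteria are
proved in Section 6.

\section{Known results on the numbers of nonzero digits}
For a power series \(f(X)=\sum_{n\geq0}t_nX^n\), let
\[S(f):=\{n\in\N\mid t_n\neq0\},\qquad
\lambda(f;N):=\#\bigl(S(f)\cap[0,N)\bigr).\]
We call \(f\) \emph{sparse} if \(\lambda(f;N)=O(N^{\varepsilon})\) for every
\(\varepsilon>0\). Thus \(\sum_mX^{w(m)}\) is sparse exactly when
(\ref{eq:growth}) holds. Let \(\cF\) denote the set of power series whose
coefficients are bounded nonnegative integers, infinitely many of them nonzero.

Let \(\beta>1\) and \(0\leq\eta<1\). The greedy algorithm produces R\'enyi's
\(\beta\)-expansion \(\eta=\sum_{n\geq1}t_n\beta^{-n}\), with integer digits
\(0\leq t_n<\beta\) (see \cite{Re}). We write \(\lambda_\beta(\eta;N)\) for the
number of \(n<N\) with \(t_n\neq0\). If the expansion is infinite, then
\(\sum t_nX^n\in\cF\). Hence the following theorem gives a lower bound for
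\(\lambda_\beta(\eta;N)\).

\begin{thm}[\cite{K16}]\label{thm:known}
Let \(\beta\) be a Pisot or Salem number and let \(f\in\cF\). If
\(f(\beta^{-1})\) is algebraic of degree \(D\) over \(\Q(\beta)\), then
\(\lambda(f;N)\gg(N/\log N)^{1/D}\) for all large \(N\).
\end{thm}

For an integer base the logarithm can be omitted \cite{Er,BBCP}. Kaneko, Suzuki
and Tachiya \cite{KST} allow unbounded algebraic coefficients. For a general
algebraic base, Liouville's inequality only yields \(\lambda(f;N)\gg\log N\)
(see Lemma \ref{lem:liouville} below), while the Subspace Theorem gives the
following.

\begin{thm}[\cite{CZ}]\label{thm:CZ}
Let \(\alpha\) be a complex algebraic number with \(0<|\alpha|<1\). If
\(\liminf_{m\to\infty}w(m+1)/w(m)>1\), then \(\sum_m\alpha^{w(m)}\) is
transcendental.
\end{thm}

The special role of Pisot and Salem numbers is best described in terms of
places. Let \(\beta\neq1\) be a positive real algebraic number, let
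\(K=\Q(\beta)\subset\R\), and let \(\cO_K\) be its ring of integers. For a place
\(v\) of \(K\), let \(K_v\) be the completion, \(n_v\) the local degree, and
\(|\cdot|_v\) the absolute value which extends the usual real or \(p\)-adic
absolute value of \(\Q\). The product formula reads \(\prod_v|x|_v^{n_v}=1\) for
\(x\in K\setminus\{0\}\). Put
\[V(\beta):=\{v\mid|\beta|_v>1\}.\]
This set is finite, and it is not empty by the product formula. A real algebraic
number \(\beta>1\) is Pisot or Salem if and only if \(\#V(\beta)=1\).

Let \(v\in V(\beta)\). If the coefficients of \(f\in K[[X]]\) grow at most
polynomially with respect to \(|\cdot|_v\), then the series \(f(\beta^{-1})\)
converges in \(K_v\). We denote its sum by \(f(\beta^{-1})_v\). The map
\(f\mapsto f(\beta^{-1})_v\) is a ring homomorphism. When \(\#V(\beta)>1\), an
algebraic relation at one place gives no information on the sums at the other
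places. This is why the proof of Theorem \ref{thm:known} does not carry over.

\section{Main results}
\subsection{Results on conjugate bases}
Let \(\beta\neq1\) be a positive real algebraic number. Put \(K=\Q(\beta)\),
\(k=\#V(\beta)\) and
\[L_\beta(N):=\begin{cases}
1&\text{if no conjugate of \(\beta\) has modulus \(1\)},\\
\log N&\text{otherwise}.
\end{cases}\]
We say that a place \(v\in V(\beta)\) is \emph{good} if the following holds for
every \(f\in\cF\) and every \(D\geq1\): if \(f(\beta^{-1})_v\) is algebraic of
degree \(D\) over \(K\), then
\begin{align}
\limsup_{N\to\infty}\ \lambda(f;N)
\left(\frac{N}{L_\beta(N)}\right)^{-1/(kD)}>0.
\label{eq:good}
\end{align}
At a good place, \(f(\beta^{-1})_v\) is transcendental for every sparse
\(f\in\cF\). Moreover, for real \(\rho>1\), the sum of
\(\sum_m\beta^{-\lfloor m^\rho\rfloor}\) at a good place is not algebraic of
degree less than \(\rho/k\) over \(K\).

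\begin{thm}\label{thm:main}
For every positive real algebraic number \(\beta\neq1\), the set \(V(\beta)\)
contains a good place.
\end{thm}

If \(\beta\) is an algebraic integer, then all the places in \(V(\beta)\) are
archimedean. Hence we get the following.

\begin{cor}\label{cor:integer}
Every positive real algebraic integer \(\beta\neq1\) has a conjugate \(\beta'\)
with \(|\beta'|>1\) such that \(\sum_m(\beta')^{-w(m)}\) is transcendental for
all sequences satisfying \textup{(\ref{eq:growth})}.
\end{cor}

We call a real algebraic number \(\beta>1\) a \emph{good base} if the place
defined by the inclusion \(\Q(\beta)\subset\R\) is good. For a good base, both
questions of the Problem have positive answers. In particular, if
\(\eta\in[0,1)\) has degree \(D\) over \(\Q(\beta)\) and an infinite
\(\beta\)-expansion, then
\[\lambda_\beta(\eta;N)\gg\left(\frac{N}{L_\beta(N)}\right)^{1/(kD)}\]
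for infinitely many \(N\).

\begin{thm}\label{thm:conj}
Let \(\beta>1\) be a real algebraic integer. Suppose that its conjugates
\(\beta_1,\ldots,\beta_k\) outside the closed unit disc are all real and
positive.\\
\(\mathrm{1)}\) At least one of \(\beta_1,\ldots,\beta_k\) is a good base.\\
\(\mathrm{2)}\) For \(1\leq i\leq k\), let \(\eta_i\in[0,1)\) be algebraic of
degree \(D_i\) over \(\Q(\beta_i)\), with an infinite \(\beta_i\)-expansion.
Then, for all large \(N\),
\[\prod_{i=1}^k\lambda_{\beta_i}(\eta_i;N)^{D_i}\gg\frac{N}{L_\beta(N)}.\]
\end{thm}

Thus every pair of conjugate quadratic integers greater than \(1\), such as
\(3\pm\sqrt2\), contains a good base. No member of such a pair is a Pisot or
Salem number. By placing \(\beta_1,\ldots,\beta_k\) in a short interval, we
obtain the next result.

\begin{cor}\label{cor:dense}
Every nonempty open subinterval of \((1,\infty)\) contains a good base.
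\end{cor}

We also give an example which involves a finite place. Start from a positive
integer \(x_0\) and put \(x_{n+1}=\lceil3x_n/2\rceil\). The parities of the
\(x_n\) form a minimal word of the rational base number system of \cite{AFS};
see \cite{St} for recent work on it.

\begin{cor}\label{cor:32}
Let \(\eta\in[0,1)\) be an algebraic number of degree \(D\) with an infinite
\(3/2\)-expansion, for instance \(\eta=1/2\). Then, for all large \(N\),
\[\lambda_{3/2}(\eta;N)^D\cdot\#\{n<N\mid x_n\text{ is odd}\}\gg N.\]
\end{cor}

\subsection{Results on roots of Pisot and Salem numbers}
In this subsection we assume that there is a \(\delta>0\) with
\begin{align}
w(m+1)-w(m)\geq w(m)^{\delta}\quad\text{for all large }m.
\label{eq:sep}
\end{align}
No regularity of the sequence is required, and its residues modulo a given
integer may be arbitrary.

\begin{thm}\label{thm:roots}
Let \(\gamma\) be a Pisot or Salem number, let \(p\) be a prime which does not
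divide the norm of \(\gamma\), and let \(a\geq1\) be an integer. Let \(\beta\)
be a complex number with \(\beta^{p^a}=\gamma\). If \((w(m))_{m\geq0}\)
satisfies \textup{(\ref{eq:growth})} and \textup{(\ref{eq:sep})}, then
\(\sum_m\beta^{-w(m)}\) is transcendental.
\end{thm}

The theorem applies to \(\beta=\sqrt b\) for every odd integer \(b\geq3\), to
\(\beta=2^{1/p}\) for every odd prime \(p\), and to all roots of prime power
order of a Salem number or of a Pisot unit. For example,
\[\sum_{m=1}^\infty3^{-\lfloor m^{\log m}\rfloor/2}\qquad\text{and}\qquad
\sum_{m=3}^\infty2^{-\lfloor m^{\log\log m}\rfloor/3}\]
are transcendental. The base \(\sqrt2\) is not covered.

\section{Criteria for sparse series at several places}
In this section \(\beta\neq1\) is a positive real algebraic number and
\(K=\Q(\beta)\). In the first criterion a different series may be chosen at each
place, and these series need not be related to each other in any way.

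\begin{thm}\label{thm:cri1}
For each \(v\in V(\beta)\), let \(f_v\in\cF\) be such that
\(f_v(\beta^{-1})_v\) is algebraic of degree \(D_v\) over \(K\). Then, for all
large \(N\),
\[\prod_{v\in V(\beta)}\lambda(f_v;N)^{D_v}\gg\frac{N}{L_\beta(N)}.\]
\end{thm}

To prove it, we multiply the relations which hold at the various places, and so
obtain one power series which vanishes at all of them. Forming such a global
relation is a familiar device in the theory of \(G\)-functions \cite{Bo,An}. We
then count the nonvanishing partial sums in two ways, following the method of
\cite{Er,BBCP}. The treatment of monomials in several series through the
Minkowski sums of their supports is due to Kaneko; see \cite{K19}.

The second criterion uses a congruence instead of positivity.

\begin{thm}\label{thm:cri2}
Let \(\fp\) be a prime ideal of \(\cO_K\) with \(|\beta|_{\fp}=1\), lying above
the prime number \(p\). Let \(f(X)=\sum_mX^{w(m)}\), where \((w(m))_{m\geq0}\)
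satisfies \textup{(\ref{eq:growth})} and \textup{(\ref{eq:sep})}. Suppose that
\(H\in\Z[[X]]\) has the following three properties.
\begin{enumerate}
\item \(H\) is sparse, and its coefficients grow at most polynomially.
\item \(H(\beta^{-1})_v=0\) for every \(v\in V(\beta)\).
\item \(H\equiv P(f)\pmod p\) for some \(P\in\Z[Y]\) with
\(P\not\equiv0\pmod p\).
\end{enumerate}
Then \(\liminf_{m\to\infty}w(m+1)/w(m)>1\).
\end{thm}

\section{Proof of main results}
\subsection{Proof of results on conjugate bases}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that no place in \(V(\beta)\) is good. Then for each \(v\in V(\beta)\)
there is an \(f_v\in\cF\) such that \(f_v(\beta^{-1})_v\) is algebraic, say of
degree \(D_v\) over \(K\), and such that (\ref{eq:good}) fails. The failure
means that
\[\lambda(f_v;N)^{D_v}=o\left(\bigl(N/L_\beta(N)\bigr)^{1/k}\right)
\qquad(N\to\infty).\]
The product of these \(k\) estimates contradicts Theorem \ref{thm:cri1}.
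\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
The set \(V(\beta)\) consists of the \(k\) real places \(v_i\) given by the
embeddings \(\beta\mapsto\beta_i\). Under the identification \(K_{v_i}=\R\), the
field \(K\) becomes \(\Q(\beta_i)\), and \(f(\beta^{-1})_{v_i}\) becomes the
real number \(f(\beta_i^{-1})\). The number \(k\) and the function \(L_\beta\)
do not change when \(\beta\) is replaced by \(\beta_i\). Hence \(v_i\) is good
if and only if \(\beta_i\) is a good base, and the first statement follows from
Theorem \ref{thm:main}. For the second statement, apply Theorem \ref{thm:cri1},
taking for \(f_{v_i}\) the generating series of the digits of \(\eta_i\).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
We use Robinson's theorem \cite{Ro}: a finite union of compact real intervals
whose logarithmic capacity exceeds \(1\) contains infinitely many complete sets
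of conjugate algebraic integers.

Let \(1<x<y\) and put \(J=[x+x^{-1},y+y^{-1}]\subset(2,\infty)\). The interval
\([-2,2]\) has capacity \(1\), and its Green function is positive on \(J\).
Hence \([-2,2]\cup J\) has capacity greater than \(1\). Capacity is continuous
along increasing unions and is not affected by removing two points (see
\cite[Chapter 5]{Ra} for these facts). Therefore
\[E:=[-2+\varepsilon,2-\varepsilon]\cup J\]
has capacity greater than \(1\) for some \(\varepsilon>0\).

By Kronecker's theorem, an algebraic integer with all its conjugates in
\([-2,2]\) is conjugate to \(2\cos(2\pi/n)\) for some \(n\). Thus only finitely
many complete sets of conjugates lie in \([-2+\varepsilon,2-\varepsilon]\).
Robinson's theorem therefore gives an algebraic integer \(\tau\in J\) all of
whose conjugates lie in \(E\).

Define the algebraic integer \(\beta\in[x,y]\) by \(\beta+\beta^{-1}=\tau\).
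Every conjugate \(\beta'\) of \(\beta\) satisfies \(\beta'+1/\beta'\in E\). If
\(|\beta'|>1\), then \(\beta'+1/\beta'\notin[-2,2]\), and so
\(\beta'\in[x,y]\). By Theorem \ref{thm:conj}, one of these conjugates is a good
base.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:32}]
For \(\beta=3/2\) we have \(V(\beta)=\{\infty,2\}\) and \(L_\beta(N)=1\). Let
\(e_n\in\{0,1\}\) be the parity of \(x_n\). From \(2x_{n+1}=3x_n+e_n\) we get
\[3\left(\frac23\right)^Nx_N=3x_0+\sum_{n<N}e_n\left(\frac23\right)^n.\]
The left-hand side tends to \(0\) in \(\Q_2\). Hence \(f_2(X):=\sum e_nX^n\)
satisfies \(f_2(\beta^{-1})_2=-3x_0\). This value is negative, so \(f_2\) is not
a polynomial and belongs to \(\cF\). Apply Theorem \ref{thm:cri1} to \(f_2\) and
to the generating series \(f_\infty\) of the digits of \(\eta\). Finally, a
number with a finite \(3/2\)-expansion lies in \(\Z[1/3]\), so the expansion of
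\(1/2\) is infinite.
\end{proof}

\subsection{Proof of the result on roots of Pisot and Salem numbers}
\begin{proof}[Proof of Theorem \ref{thm:roots}]
Put \(f(X)=\sum_mX^{w(m)}\) and \(n=p^a\). Suppose that
\(P(f(\beta^{-1}))=0\) for some nonzero \(P\in\Z[Y]\). We may assume that the
coefficients of \(P\) are coprime. Let \(\zeta\) be a primitive \(n\)-th root of
unity, and consider
\[F(X):=\prod_{j=0}^{n-1}P\bigl(f(\zeta^jX)\bigr)\in\Z[\zeta][[X]].\]
This series is invariant under \(\mathrm{Gal}(\Q(\zeta)/\Q)\) and under
\(X\mapsto\zeta X\). Hence \(F(X)=H(X^n)\) with \(H\in\Z[[X]]\). We check the
hypotheses of Theorem \ref{thm:cri2} for the base \(\gamma\) and any prime ideal
\(\fp\) of \(\Q(\gamma)\) above \(p\). Since \(p\) does not divide the norm of
the algebraic integer \(\gamma\), we have \(|\gamma|_{\fp}=1\).

Each element of \(S(F)\) is a sum of \(n\deg P\) elements of
\(S(f)\cup\{0\}\). Thus
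\[\lambda(H;N)=\lambda(F;nN)\leq\bigl(1+\lambda(f;nN)\bigr)^{n\deg P},\]
and \(H\) is sparse. Its coefficients grow at most polynomially, because \(F\)
is a polynomial in finitely many series with bounded coefficients.

The set \(V(\gamma)\) consists of the place given by \(\Q(\gamma)\subset\R\),
and there we have \(H(\gamma^{-1})=F(\beta^{-1})=0\).

Finally, \(F\equiv P(f)^n\) modulo \(1-\zeta\). Both sides have rational integer
coefficients, and \((1-\zeta)\Z[\zeta]\cap\Z=p\Z\). Since \(n\) is a power of
\(p\), we obtain
\[H(X^n)\equiv P\bigl(f(X)\bigr)^n\equiv P\bigl(f(X^n)\bigr)\pmod p,\]
that is, \(H\equiv P(f)\pmod p\).

Theorem \ref{thm:cri2} now gives \(\liminf w(m+1)/w(m)>1\). Then
\(f(\beta^{-1})\) is transcendental by Theorem \ref{thm:CZ}, which is a
contradiction.
\end{proof}

\section{Proof of the criteria}
Throughout this section \(\beta\neq1\) is a positive real algebraic number,
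\(K=\Q(\beta)\) and \(V=V(\beta)\). Inequalities between elements of \(K\) refer
to the inclusion \(K\subset\R\).

\subsection{Two consequences of the product formula}
For \(F(X)=\sum_{n\geq0}a_nX^n\in\cO_K[[X]]\), put
\[Z_R(F):=\sum_{n=0}^Ra_n\beta^{-n}\in K,\qquad
z(F;N):=\#\{R\in\N\mid R<N,\ Z_R(F)\neq0\}.\]

\begin{lem}\label{lem:upper}
Let \(\rho(n)\) \((n\in\N)\) be nonnegative integers with
\(\rho(n)\ll(n+1)^B\) for some \(B\geq0\). Assume that \(|a_n|_v\ll\rho(n)\) for
every archimedean place \(v\), and that \(F(\beta^{-1})_v=0\) for every
\(v\in V\). Then the following holds for all large integers \(N\).\\
\(\mathrm{1)}\) We have \(z(F;N)\ll\lambda(F;2N)\log N\).\\
\(\mathrm{2)}\) If no conjugate of \(\beta\) has modulus \(1\), then
\(z(F;N)\ll1+\sum_{n<2N}\rho(n)\).
\end{lem}

\begin{proof}
If \(\rho(n)=0\), then \(a_n=0\). Since \(a_n\in\cO_K\), it follows that
\(|a_n|_v\leq\rho(n)\) at every finite place. Put \(Y_R:=\beta^RZ_R(F)\). Then
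\begin{align}
Y_R=\sum_{n\leq R}a_n\beta^{R-n},
\label{eq:head}
\end{align}
and for \(v\in V\) the hypothesis \(F(\beta^{-1})_v=0\) gives
\begin{align}
Y_R=-\sum_{n>R}a_n\beta^{R-n}\quad\text{in }K_v.
\label{eq:tail}
\end{align}
By (\ref{eq:head}),
\begin{align}
|Y_R|_v\leq1\quad\text{for every finite place }v\notin V.
\label{eq:finite}
\end{align}

1) Let \(R<N\) and let \(h\) be an integer with \(1\leq h\leq N\). Suppose that
\(a_n=0\) for \(R<n\leq R+h\). Put \(\theta:=\min_{v\in V}|\beta|_v>1\). For
\(v\in V\), formula (\ref{eq:tail}) yields
\[|Y_R|_v\ll\sum_{j\geq1}(2N+j)^B\theta^{-h-j}\ll N^B\theta^{-h}.\]
For archimedean \(v\notin V\), formula (\ref{eq:head}) yields
\(|Y_R|_v\ll N^{B+1}\). Together with (\ref{eq:finite}), and since \(V\) is not
empty, these bounds give
\[\prod_v|Y_R|_v^{n_v}\leq N^{C_1}\theta^{-h}\]
for \(N\geq2\), with \(C_1\) independent of \(R,h,N\). Take
\(h=\lceil(C_1+1)\log N/\log\theta\rceil\), which is at most \(N\) for large
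\(N\). Then the product is less than \(1\), and so \(Y_R=0\).

Consequently, if \(R<N\) and \(Z_R(F)\neq0\), then the interval
\((R,R+h]\subset[0,2N)\) contains an element of \(S(F)\). Each element of
\(S(F)\) arises in this way from at most \(h\) values of \(R\). Hence
\(z(F;N)\leq h\,\lambda(F;2N)\).

2) Let \(W\) be the finite set of places with \(|\beta|_v\neq1\). It contains
\(V\), and by assumption it contains all the archimedean places. If
\(Y_R\neq0\), then (\ref{eq:finite}) and the product formula show that
\(|Y_R|_v\geq1\) for some \(v\in W\). Choose \(\kappa<1\) with
\(\min\{|\beta|_v,|\beta|_v^{-1}\}\leq\kappa\) for all \(v\in W\). Using
(\ref{eq:tail}) for \(v\in V\) and (\ref{eq:head}) for \(v\in W\setminus V\), we
get \(|Y_R|_v\ll\sum_{n\geq0}\rho(n)\kappa^{|n-R|}\). Therefore
\[z(F;N)\leq\sum_{R<N}\sum_{v\in W}|Y_R|_v
\ll\sum_{n<2N}\rho(n)+\sum_{n\geq2N}(n+1)^B\kappa^{n-N}.\]
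The last sum is bounded, because \(n-N\geq n/2\) in its range.
\end{proof}

The second lemma is a form of Liouville's inequality.

\begin{lem}\label{lem:liouville}
Let \(f\in\cF\) and \(v\in V\), and suppose that \(f(\beta^{-1})_v\) is
algebraic. Then there is a constant \(C_2>1\) such that
\(S(f)\cap[x/C_2,x]\neq\emptyset\) for all large real \(x\).
\end{lem}

\begin{proof}
Put \(\eta=f(\beta^{-1})_v\), and take a nonzero \(P\in\cO_K[Y]\) with
\(P(\eta)=0\). Let \(s<s'\) be consecutive elements of \(S(f)\), and put
\(\eta_s:=Z_s(f)\). The real numbers \(\eta_s\) increase strictly with
\(s\in S(f)\). Hence \(P(\eta_s)\neq0\) for all large \(s\).

We have \(|P(\eta_s)|_u\leq1\) for every finite place \(u\) with
\(|\beta|_u\geq1\), and \(\log|P(\eta_s)|_u\leq C_3s\) for each of the finitely
many other places \(u\). At the place \(v\) the numbers \(\eta_s\) are bounded,
so that
\[|P(\eta_s)|_v=|P(\eta_s)-P(\eta)|_v\ll|\eta_s-\eta|_v\ll|\beta|_v^{-s'}.\]
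The product formula now gives \(s'\leq C_2s\) for all large \(s\). For large
\(x\), apply this to the greatest element \(s\leq x\) of \(S(f)\).
\end{proof}

\subsection{Proof of Theorem \ref{thm:cri1}}
Replacing \(f_v\) by \(1+f_v\) does not change \(D_v\), and changes
\(\lambda(f_v;N)\) by at most \(1\). So we may assume that \(f_v(0)\geq1\) for
every \(v\in V\). Put
\[\Lambda(N):=\prod_{v\in V}\lambda(f_v;N)^{D_v}.\]
For each \(v\in V\), clear the denominators in the minimal polynomial of
\(f_v(\beta^{-1})_v\) over \(K\). This gives a polynomial \(P_v\in\cO_K[Y]\) of
degree \(D_v\) whose leading coefficient is a positive rational integer. Define
\[F(X):=\prod_{v\in V}P_v\bigl(f_v(X)\bigr)=\sum_{n\geq0}a_nX^n,\qquad
T(X):=\prod_{v\in V}f_v(X)^{D_v}=\sum_{n\geq0}\rho(n)X^n.\]
At the place \(v\), the factor of \(F\) with index \(v\) vanishes. Hence
\begin{align}
F(\beta^{-1})_v=0\quad\text{for every }v\in V.
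\label{eq:global}
\end{align}

The series \(F\) is a linear combination, over \(\cO_K\), of the monomials
\(\prod_vf_v^{j_v}\) with \(0\leq j_v\leq D_v\). The coefficient \(A\) of the
top monomial \(T\) is a positive integer. Each \(f_v\) has nonnegative
coefficients and constant term at least \(1\). Thus increasing an exponent
\(j_v\) does not decrease any coefficient of the monomial. It follows that
\(|a_n|_v\ll\rho(n)\) at every archimedean place, and that \(S(F)\subset S(T)\).
Since the coefficients of the \(f_v\) are bounded, we also have
\[\lambda(T;N)\leq\Lambda(N),\qquad\sum_{n<N}\rho(n)\ll\Lambda(N),\]
and \(\rho(n)\) grows at most polynomially. By (\ref{eq:global}) and Lemma
\ref{lem:upper},
\begin{align}
z(F;N)\ll\Lambda(2N)L_\beta(N)
\label{eq:upper}
\end{align}
for all large \(N\). We now estimate \(z(F;N)\) from below.

\begin{lem}\label{lem:lower}
There are constants \(C_4,C_5\) such that, for every positive integer \(N\),
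\[z(F;N)\geq\frac{N-C_5\Lambda(N)}{2C_4}.\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:liouville}, there are \(C_4>1\) and \(C_5\) such that
\begin{align}
S(f_v)\cap\left[\frac{\ell}{2C_4},\frac{\ell}{2}\right]\neq\emptyset
\quad\text{for all }v\in V\text{ and }\ell\geq C_5.
\label{eq:ratio}
\end{align}
For \(v\in V\), let \(T_v:=T/f_v\) be the monomial obtained from \(T\) by
lowering the exponent of \(f_v\) by one. Put
\(\mathcal{L}:=\bigcup_{v\in V}S(T_v)\). Then \(0\in\mathcal{L}\subset S(T)\),
and \(\mathcal{L}\) contains the support of each monomial of \(F\) other than
\(T\). Hence
\begin{align}
a_n=A\rho(n)\geq0\quad\text{for }n\notin\mathcal{L}.
\label{eq:positive}
\end{align}

The points of \(\mathcal{L}\) cut \([0,N)\) into at most \(\Lambda(N)\)
intervals \([r,r')\), where \(r\in\mathcal{L}\) and
\((r,r')\cap\mathcal{L}=\emptyset\). Consider one of them whose length
\(\ell=r'-r\) is at least \(C_5\). Choose \(v\in V\) with \(r\in S(T_v)\), and
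then choose \(s\in S(f_v)\) in the interval of (\ref{eq:ratio}). We have
\(r<r+s<r'\), and \(\rho(r+s)>0\) because \(T=T_vf_v\).

Since \(\beta>0\), it follows from (\ref{eq:positive}) that the real numbers
\(Z_R=Z_R(F)\) satisfy
\[Z_r\leq\cdots\leq Z_{r+s-1}<Z_{r+s}\leq\cdots\leq Z_{r'-1}.\]
If \(Z_{r+s-1}<0\), then the first \(s\) of these numbers are negative.
Otherwise the last \(\ell-s\) of them are positive. In either case at least
\(\ell/(2C_4)\) of them are nonzero.

The intervals of length less than \(C_5\) have total length at most
\(C_5\Lambda(N)\). Summing over the remaining intervals, we obtain the lemma.
\end{proof}

Lemma \ref{lem:lower} and (\ref{eq:upper}) give
\(N\ll\Lambda(2N)L_\beta(N)\) for all large integers \(N\). Both \(\Lambda\) and
\(L_\beta\) are nondecreasing. Applying the estimate to \(\lfloor N/2\rfloor\),
we get \(\Lambda(N)\gg N/L_\beta(N)\), which proves Theorem \ref{thm:cri1}.
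\qed

\subsection{Proof of Theorem \ref{thm:cri2}}
We may assume that \(\delta\leq1\) in (\ref{eq:sep}). Let \(q_0\) be the
cardinality of the field \(\cO_K/\fp\), and let \(b\neq0\) be the image of the
\(\fp\)-adic unit \(\beta\) in this field. For real \(t\geq0\), put
\[\Phi(t):=\sum_{w(m)\leq t}b^{-w(m)}\in\cO_K/\fp.\]
This is a step function, and its jumps are located exactly at the points
\(w(m)\). We first show that \(\Phi\) is nearly invariant under a dilation. As
in the proof of Christol's theorem \cite{Ch}, the Frobenius map turns an
algebraic equation into a linear one.

\begin{lem}\label{lem:dilation}
There is an integer \(q\geq2\) such that, for every \(\varepsilon>0\), the set
\[\{t\in[0,N]\mid\Phi(t)\neq\Phi(t/q)\}\]
has Lebesgue measure \(O(N^\varepsilon)\).
\end{lem}

\begin{proof}
Since \(P\not\equiv0\pmod p\), the ring \(\Z[Y]/(p,P)\) is finite. Hence there
are two powers \(q_1<q_2\) of \(q_0\) and a polynomial \(M\in\Z[Y]\) with
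\[M(Y)P(Y)\equiv Y^{q_2}-Y^{q_1}\pmod p.\]
Put \(q:=q_2/q_1\) and \(G:=M(f)H\in\Z[[X]]\). The series \(G\) is sparse, its
coefficients grow at most polynomially, and \(G(\beta^{-1})_v=0\) for all
\(v\in V\). We apply the first part of Lemma \ref{lem:upper}, taking for
\(\rho(n)\) the absolute value of the \(n\)-th coefficient of \(G\). This gives
\(z(G;N)=O(N^\varepsilon)\) for every \(\varepsilon>0\).

On the other hand,
\[G(X)\equiv f(X)^{q_2}-f(X)^{q_1}\equiv f(X^{q_2})-f(X^{q_1})\pmod p.\]
Let \(t\geq0\) and \(R=\lfloor q_1t\rfloor\). Since \(b^{q_1}=b^{q_2}=b\), the
image of \(Z_R(G)\) in \(\cO_K/\fp\) is
\[\sum_{q_2w(m)\leq R}b^{-w(m)}-\sum_{q_1w(m)\leq R}b^{-w(m)}
=\Phi(t/q)-\Phi(t).\]
Thus \(\Phi(t)\neq\Phi(t/q)\) implies \(Z_{\lfloor q_1t\rfloor}(G)\neq0\), and
the lemma follows.
\end{proof}

\begin{lem}\label{lem:pred}
For every large \(x\in S(f)\) there is an \(x^*\in S(f)\) with
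\(|qx^*-x|<x^{\delta/2}\).
\end{lem}

\begin{proof}
Write \(x=w(m)\) and \(h=x^{\delta/2}\). By (\ref{eq:sep}), for large \(m\),
\[w(m+1)-x\geq x^\delta>h,\qquad x-w(m-1)\geq\min\{x/2,(x/2)^\delta\}>h.\]
Hence \(\Phi\) is constant on each of the intervals \((x-h,x)\) and
\((x,x+h)\), and the two constants are different. By Lemma \ref{lem:dilation}
with \(N=2x\) and \(\varepsilon=\delta/4\), each of the two intervals contains a
point \(t\) with \(\Phi(t)=\Phi(t/q)\). Therefore \(t\mapsto\Phi(t/q)\) is not
constant on \((x-h,x+h)\). This means that \(qx^*\) lies in this interval for
some \(x^*\in S(f)\).
\end{proof}

Put \(r(m):=\log\bigl(w(m+1)/w(m)\bigr)>0\). We have to show that \(r(m)\) is
bounded away from zero. Let \(m\) be large, and put \(x=w(m)\) and
\(y=w(m+1)\). By (\ref{eq:sep}),
\[r(m)\geq\log(1+x^{\delta-1})\geq\tfrac12x^{\delta-1}.\]
Choose \(x^*\) and \(y^*\) as in Lemma \ref{lem:pred}. Then
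\[\log\frac{y^*}{x^*}=r(m)+O\bigl(x^{\delta/2-1}\bigr)
=r(m)\Bigl(1+O\bigl(x^{-\delta/2}\bigr)\Bigr).\]
In particular \(y^*>x^*\). Writing \(x^*=w(m^*)\), we thus have
\(y^*\geq w(m^*+1)\). Since \(q\geq2\), we conclude that there are constants
\(m_0\geq1\) and \(C_6\) such that, for every \(m\geq m_0\),
\begin{align}
w(m^*)\leq\tfrac23w(m),\qquad
r(m^*)\leq r(m)\bigl(1+C_6w(m)^{-\delta/2}\bigr).
\label{eq:descent}
\end{align}

Start from any \(m\geq m_0\) and iterate the map \(m\mapsto m^*\) until the
index drops below \(m_0\). Call the resulting indices
\(m=m^{(0)},m^{(1)},\ldots,m^{(J)}\). The first inequality of
(\ref{eq:descent}) shows that \(w(m^{(J-i)})\geq(3/2)^i\) for
\(1\leq i\leq J\). The second inequality then gives
\[0<\min_{0\leq j<m_0}r(j)\leq r\bigl(m^{(J)}\bigr)
\leq r(m)\prod_{i=1}^\infty\left(1+C_6(2/3)^{i\delta/2}\right).\]
The infinite product converges and does not depend on \(m\). Hence
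\(\inf_mr(m)>0\), which proves Theorem \ref{thm:cri2}.
\qed

\begin{thebibliography}{99}
\bibitem{AB} B. Adamczewski and Y. Bugeaud, Dynamics for \(\beta\)-shifts and
Diophantine approximation, Ergodic Theory Dynam. Systems \textbf{27} (2007),
1695--1711.
\bibitem{AFS} S. Akiyama, C. Frougny and J. Sakarovitch, Powers of rationals
modulo 1 and rational base number systems, Israel J. Math. \textbf{168} (2008),
53--91.
\bibitem{An} Y. Andr\'e, \(G\)-functions and geometry, Vieweg, Braunschweig,
1989.
\bibitem{BBCP} D. H. Bailey, J. M. Borwein, R. E. Crandall and C. Pomerance, On
the binary expansions of algebraic numbers, J. Th\'eor. Nombres Bordeaux
\textbf{16} (2004), 487--518.
\bibitem{Bo} E. Bombieri, On \(G\)-functions, in: Recent progress in analytic
number theory, Vol. 2, Academic Press, London, 1981, 1--67.
\bibitem{Bu} Y. Bugeaud, On the \(\beta\)-expansion of an algebraic number in an
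algebraic base \(\beta\), Integers \textbf{9} (2009), 215--226.
\bibitem{Ch} G. Christol, Ensembles presque p\'eriodiques
\(k\)-reconnaissables, Theoret. Comput. Sci. \textbf{9} (1979), 141--145.
\bibitem{CZ} P. Corvaja and U. Zannier, Some new applications of the Subspace
Theorem, Compositio Math. \textbf{131} (2002), 319--340.
\bibitem{Er} P. Erd\H{o}s, On the irrationality of certain series, Indag. Math.
\textbf{19} (1957), 212--219.
\bibitem{K15} H. Kaneko, On the beta-expansions of 1 and algebraic numbers for a
Salem number beta, Ergodic Theory Dynam. Systems \textbf{35} (2015),
1243--1262.
\bibitem{K16} H. Kaneko, On the number of nonzero digits in the beta-expansions
of algebraic numbers, Rend. Semin. Mat. Univ. Padova \textbf{136} (2016),
205--223.
\bibitem{K19} H. Kaneko, Arithmetical properties of real numbers related to
beta-expansions, Funct. Approx. Comment. Math. \textbf{60} (2019), 195--226.
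\bibitem{KOS} H. Kaneko, S. Oshima and T. Tsurumaki, An extension of algebraic
independence of special values for non-lacunary power series, arXiv:2609.15590.
\bibitem{KST} H. Kaneko, Y. Suzuki and Y. Tachiya, Refinements of Erd\H{o}s's
irrationality criterion for certain sparse infinite series, arXiv:2601.20743.
\bibitem{Ra} T. Ransford, Potential theory in the complex plane, Cambridge
University Press, Cambridge, 1995.
\bibitem{Re} A. R\'enyi, Representations for real numbers and their ergodic
properties, Acta Math. Acad. Sci. Hungar. \textbf{8} (1957), 477--493.
\bibitem{Ro} R. M. Robinson, Conjugate algebraic integers in real point sets,
Math. Z. \textbf{84} (1964), 415--427.
\bibitem{St} R. Stephan, Transcendence criteria for the minimal word of the
rational base \(3/2\), arXiv:2609.19007.
\end{thebibliography}
\end{document}
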